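\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{corol}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{examp}[theor]{Example}
\theoremstyle{remark}
\newtheorem{remar}[theor]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Short proofs of two theorems on frieze patterns]
{Short proofs of two theorems of Cuntz and Holm\\ on frieze patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the two main theorems of Cuntz and Holm on frieze patterns over subsets of the complex numbers. Their bound for the quiddity entries of a non-zero frieze pattern follows, with the same constant, from one telescoping sum.

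Their description of all integer quiddity cycles by labelled triangulations follows from two matrix identities and one inequality. The parity condition on the labels holds automatically, so the case analysis originally used to maintain it can be omitted.
\end{abstract}

\maketitle

\section{Introduction}

The study of frieze patterns goes back to Coxeter \cite{Cox71}, and its best known result is the theorem of Conway and Coxeter \cite{CC73} that the patterns with positive integer entries correspond to triangulated polygons. The link with cluster algebras of type $A$ later made it natural to admit other entries; the survey \cite{MG15} describes this development.

Cuntz and Holm \cite{CH19} proved two main theorems in this direction. The first \cite[Theorem 3.6]{CH19} bounds the quiddity entries of a frieze pattern whose entries stay away from zero. It implies that a discrete subset of $\CC$ supports only finitely many non-zero patterns of each height. The second \cite[Theorem 7.3]{CH19} identifies the quiddity cycles over $\ZZ$ with the sequences of vertex sums of admissibly labelled triangulations. We prove both theorems in full, starting from the definitions. Neither proof depends on a result from the literature.

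The original proof of the bound argues by contradiction and carries two interlocking families of inequalities along a pair of rows. The bound was extended to patterns with coefficients in \cite[Lemma 6.1]{CHJ20}, and the proof given there was recently transferred to normed division rings \cite[Theorem 4.1]{CHJ26}. For imaginary quadratic integers there is also a geometric explanation by $\lambda$-lengths \cite[Section 7.3.3]{FKST}. In Section \ref{sec:bound} we replace the inequalities by an equality: a quiddity entry is the sum of the reciprocals of the products of neighbouring entries in the next row. This identity is classical. It is the series form of a continued fraction, and a case of the Laurent expansion of frieze entries \cite[Section 1.5]{MG15}. Our observation is that estimating it term by term gives exactly the bound of Cuntz and Holm, see Theorem \ref{thm:bound}. The same sum also recovers the bound of \cite{CHJ26}, see Remark \ref{rem:nc}.

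In the original proof of the second theorem, the work lies in finding a labelling for a given cycle. One first locates two small entries \cite[Lemma 3.1, Corollary 3.3]{CH19}, then two non-adjacent ones \cite[Corollary 6.3]{CH19}. This leads to a reduction theorem with six cases \cite[Theorem 6.4]{CH19}, which are finally translated into pictures. The shortest alternative known to us, and the work closest to ours, is the decomposition of cycles into irreducible ones, up to rotation and reflection, due to Cuntz \cite{Cun19}. Over $\ZZ$ it relies on \cite[Theorem 6.2]{CH19}, and hence on the first two of the results just listed. Zabolotskii \cite[Theorem 3]{Zab26} obtains a related model, with labels on diagonals, from Short's classification \cite{Sho23} and a separation property of the Farey graph.

In Section \ref{sec:model} we keep one side of the polygon fixed and shorten the sequence in any way possible, paying no attention to signs. A single entry of the matrix product shows that this process can only stop at $(0,0)$, and the parity condition is read off afterwards. We need no symmetries of cycles, no separate results on small entries, no notion of irreducibility and no Farey graph. The gain over \cite{Cun19} is smaller than the gain over \cite{CH19}, and the tools we retain are known. The gluing argument in Lemma \ref{lem:sign} is that of \cite[Theorem 7.3(a)]{CH19}. Reductions which change the sign of the product occur in \cite[Theorem 6.2]{CH19} and \cite{Cun19}. Removing zeros and units from the interior of such a product and then applying the usual growth estimate for continued fractions is a method of Cohn \cite{Coh66}. As a by-product we obtain a closed formula for the labels, see Remark \ref{rem:final}.

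\section{Frieze patterns and quiddity cycles}

We begin by fixing the terminology, which agrees with that of \cite{CH19}.

\begin{defin}
Let $R\subseteq\CC$ and $n\ge 1$. A \emph{frieze pattern} of \emph{height} $n$ over $R$ consists of rows
\[
(c_{i,i},c_{i,i+1},\ldots,c_{i,i+n+3})=(0,1,c_{i,i+2},\ldots,c_{i,i+n+1},1,0),\qquad i\in\ZZ,
\]
whose $n$ middle entries lie in $R$ and which satisfy
\begin{equation}\label{eq:rule}
c_{i,j}\,c_{i+1,j+1}-c_{i,j+1}\,c_{i+1,j}=1\qquad (i+1\le j\le i+n+2).
\end{equation}
The numbers $c_{i,i+2}$ are its \emph{quiddity entries}.
\end{defin}

\begin{defin}
For $x\in\CC$ and $c=(c_1,\ldots,c_m)\in\CC^m$, $m\ge 1$, put
\[
\eta(x)=\begin{pmatrix}x&-1\\1&0\end{pmatrix},\qquad P(c)=\eta(c_1)\cdots\eta(c_m).
\]
We call $c\in R^m$ a \emph{quiddity cycle} over $R$ if $P(c)=-I$, where $I$ is the identity matrix. This forces $m\ge 2$.
\end{defin}

Quiddity cycles of length $n+3$ are the periods of the quiddity entries of tame frieze patterns of height $n$ \cite[Proposition 2.4]{CH19}. This explains the name, but our proofs do not use it. What we need are the products
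\begin{equation}\label{eq:small}
P(x,y)=\begin{pmatrix}xy-1&-x\\y&-1\end{pmatrix},\qquad
P(x,u,y)=\begin{pmatrix}xuy-x-y&1-xu\\uy-1&-u\end{pmatrix}.
\end{equation}
Substituting into them gives two well-known rules (cf.\ \cite[Section 4]{CH19}), in which $e=\pm1$:
\begin{equation}\label{eq:rules}
P(x+e,\,e,\,y+e)=e\,P(x,y),\qquad P(x,0,y)=-\eta(x+y).
\end{equation}

\section{The bound and finiteness}\label{sec:bound}

This section contains the first of the two theorems. Its proof uses only the rule \eqref{eq:rule} for one pair of rows.

\begin{theor}[{\cite[Theorem 3.6]{CH19}}]\label{thm:bound}
Suppose that $R\subseteq\CC$ satisfies $M:=\inf\{|x| : x\in R\setminus\{0\}\}>0$. Then each quiddity entry of a frieze pattern of height $n\ge1$ over $R\setminus\{0\}$ satisfies
\[
|c_{i,i+2}|\le\frac{(n-1)+2M}{M^2}.
\]
\end{theor}

\begin{proof}
Write $x_k=c_{i,i+k+1}$ and $y_k=c_{i+1,i+k+2}$. Then $x_{n+2}=0$, $y_0=y_{n+1}=1$, and $|y_k|\ge M$ for $1\le k\le n$. The rule \eqref{eq:rule} reads $x_ky_k-x_{k+1}y_{k-1}=1$ for $1\le k\le n+1$. Hence
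\[
c_{i,i+2}=x_1=\sum_{k=1}^{n+1}\left(\frac{x_k}{y_{k-1}}-\frac{x_{k+1}}{y_k}\right)
=\sum_{k=1}^{n+1}\frac{1}{y_{k-1}y_k}.
\]
In the last sum, the first and last terms have absolute value at most $1/M$, and the other $n-1$ terms have absolute value at most $1/M^2$.
\end{proof}

\begin{corol}[{\cite[Corollary 3.8]{CH19}}]
If $R\subseteq\CC$ has no accumulation point in $\CC$, then the number of frieze patterns of height $n$ over $R\setminus\{0\}$ is finite for each $n\ge1$.
\end{corol}

\begin{proof}
Every disc meets $R$ in a finite set. So Theorem \ref{thm:bound} applies and leaves finitely many possibilities for $(c_{1,3},\ldots,c_{n,n+2})$. Since the middle entries are non-zero, solving \eqref{eq:rule} repeatedly for $c_{i,j+1}$ recovers row $1$ from these numbers. Solving it for $c_{i+1,j+1}$, respectively $c_{i,j}$, shows that each row determines the next one and the previous one.
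\end{proof}

\begin{remar}\label{rem:nc}
The argument needs neither commutativity nor boundary entries equal to $1$. In the setting of \cite{CHJ26}, each ordered pair of distinct vertices of a polygon with vertices $0,\ldots,n+2$ carries an element $c_{r,s}$ of a division ring with a multiplicative norm, and
\[
c_{t,r}=c_{t,u}c_{s,u}^{-1}c_{s,r}+c_{t,s}c_{u,s}^{-1}c_{u,r}
\]
whenever the diagonals $\{r,t\}$ and $\{s,u\}$ cross. Assume that all these elements have norm at least $M>0$, and that those on the sides have norm at most $L$. Take $(t,r,s,u)=(1,j+1,0,j)$, multiply by $c_{0,j+1}^{-1}$ on the right and sum over $j$. The sum telescopes and gives
\[
c_{1,n+2}=\Bigl(c_{1,2}c_{0,2}^{-1}+\sum_{j=2}^{n+1}c_{1,0}\,c_{j,0}^{-1}\,c_{j,j+1}\,c_{0,j+1}^{-1}\Bigr)c_{0,n+2}.
\]
The factor $c_{0,n+2}$ cancels in the term $j=n+1$, so $c_{1,n+2}$ has norm at most $L^2(2M+(n-1)L)/M^2$. By symmetry the same holds for all $c_{j,j+2}$ and $c_{j+2,j}$. As $M\le L$, this implies the bound $L^2(M+nL)/M^2$ of \cite[Theorem 4.1]{CHJ26}.
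\end{remar}

\section{The combinatorial model over $\ZZ$}\label{sec:model}

We turn to the second theorem. Polygons are convex, with vertices numbered $1,\ldots,m$ counterclockwise. The $2$-gon is allowed; its triangulation has no triangles.

\begin{defin}[{\cite[Definition 7.1]{CH19}}]
A \emph{labelling} of a triangulated $m$-gon, $m\ge2$, places an integer on each triangle. Its \emph{vertex sums} are $(c_1,\ldots,c_m)$, where $c_i$ is the total of the labels of the triangles containing $i$. Put
\[
d=\#\{\text{triangles with negative label}\}+\tfrac12\,\#\{\text{triangles with label }0\}.
\]
The labelling is \emph{admissible} if
\begin{enumerate}
\item[(i)] the triangles with labels other than $\pm1$ can be partitioned into pairs, such that the two triangles of a pair share a side and have labels $a$ and $-a$ for some $a$;
\item[(ii)] $d$ is even.
\end{enumerate}
If (i) holds, then $d$ is an integer, and $(-1)^d$ is the \emph{sign} of the labelling.
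\end{defin}

By a \emph{block} we mean either a triangle with label $e=\pm1$, or a quadrilateral cut into two triangles with labels $a$ and $-a$, where $a\in\ZZ$. The first kind has sign $e$. The second has sign $-1$, since it contains one negative label or two zeros. A labelling satisfies (i) exactly when it can be cut into blocks, and its sign is then the product of their signs.

Suppose that the vertices $k$ and $k+1$ of a labelled $m$-gon, $1\le k<m$, have sums $x$ and $y$. \emph{Gluing} a block to the side between them inserts one or two new vertices after $k$. In the sequence of vertex sums it replaces $(x,y)$ by
\begin{equation}\label{eq:glue}
(x+e,\;e,\;y+e),\qquad (x,\;a,\;0,\;y-a)\qquad\text{or}\qquad(x-a,\;0,\;a,\;y).
\end{equation}
The last two cases correspond to the two diagonals of the quadrilateral. By \eqref{eq:rules}, each of these substitutions, performed in any sequence, multiplies $P$ by the sign of the block.

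\begin{lemma}\label{lem:sign}
If a labelling satisfies \textup{(i)} and has vertex sums $c$, then $P(c)=-(-1)^d I$.
\end{lemma}

\begin{proof}
The $2$-gon has $d=0$ and $P(0,0)=-I$. Any other labelling satisfying (i) arises from it by gluing blocks: begin with the block containing the side $\{1,m\}$ and move away from this side. Each step multiplies both $P(c)$ and $(-1)^d$ by the sign of the new block.
\end{proof}

\begin{theor}[{\cite[Theorem 7.3]{CH19}}]\label{thm:model}\leavevmode
\begin{enumerate}
\item[(a)] The vertex sums of an admissible labelling form a quiddity cycle over $\ZZ$.
\item[(b)] Each quiddity cycle over $\ZZ$ is the sequence of vertex sums of an admissible labelling.
\end{enumerate}
\end{theor}

\begin{proof}
(a) This is Lemma \ref{lem:sign} for even $d$.

\smallskip\noindent
(b) Let $c$ be a quiddity cycle over $\ZZ$. Call an entry of a sequence \emph{inner} if it is neither the first nor the last. A substitution \eqref{eq:glue} can be undone in any integer sequence with an inner entry $\pm1$, and in any integer sequence of length at least $4$ with an inner entry $0$. Starting from $c$, undo substitutions for as long as possible. We arrive at a sequence $b=(b_1,\ldots,b_r)$ with $r\ge2$ and $P(b)=\pm I$.

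Suppose that $r\ge3$. Write the second row of $P(b_1,\ldots,b_k)$ as $(z_k,-z_{k-1})$, so that
\[
z_0=0,\qquad z_1=1,\qquad z_k=b_kz_{k-1}-z_{k-2},\qquad\text{and}\qquad |z_{r-1}|=1 .
\]
If $r=3$, then $b_2=z_2=\pm1$ and we could have continued. So $r\ge4$, and all inner entries of $b$ have absolute value at least $2$. Then, successively for $k=2,\ldots,r-1$,
\[
|z_k|\ge 2|z_{k-1}|-|z_{k-2}|>|z_{k-1}|,
\]
which contradicts $|z_{r-1}|=|z_1|$.

Thus $r=2$, and $b=(0,0)$ by \eqref{eq:small}. These are the vertex sums of the $2$-gon. Redoing the substitutions by gluing blocks to it yields a labelling which satisfies (i) and has vertex sums $c$. Since $P(c)=-I$, Lemma \ref{lem:sign} shows that $d$ is even.
\end{proof}

\begin{examp}
We apply the proof to the second quiddity cycle of \cite[Example 7.2]{CH19}, keeping the original numbers of the vertices.
\[
\begin{array}{l|l|l}
\text{vertices}&\text{sequence}&\text{triangles removed next, with labels}\\ \hline
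1,2,3,4,5,6,7,8&(-1,3,0,-2,2,1,3,0)&\{5,6,7\}:1\\
1,2,3,4,5,7,8&(-1,3,0,-2,1,2,0)&\{4,5,7\}:1\\
1,2,3,4,7,8&(-1,3,0,-3,1,0)&\{4,7,8\}:1\\
1,2,3,4,8&(-1,3,0,-4,-1)&\{1,2,3\}:3,\quad\{1,3,4\}:-3\\
1,4,8&(-1,-1,-1)&\{1,4,8\}:-1\\
1,8&(0,0)&
\end{array}
\]
The intermediate sequence $(-1,-1,-1)$ has product $+I$, so it is not a quiddity cycle. Nevertheless the resulting labelling has $d=2$ and is admissible.
\end{examp}

\begin{remar}\label{rem:final}
(1) The same proof shows that the integer sequences with $P(c)=I$ are the vertex sums of the labellings which satisfy (i) and have odd $d$. This variant is noted by Eickhoff \cite[Section 2]{Eic26}.

\smallskip\noindent
(2) The labels have a closed form. Take a labelling satisfying (i) with vertex sums $c$, and for $i<j$ put
\[
p_{ij}=P(c_{i+1},\ldots,c_{j-1})_{1,1}=-P(c_i,\ldots,c_j)_{2,2},
\]
the empty product being $I$. Then the triangle with vertices $i<j<l$ has label
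\[
p_{ij}\,p_{jl}\,p_{il}.
\]
For the triangles of a block which has just been glued, this follows from \eqref{eq:glue} together with $p_{i,i+1}=1$, $p_{i,i+2}=c_{i+1}$ and $p_{i,i+3}=c_{i+1}c_{i+2}-1$. A later gluing between $k$ and $k+1$ multiplies $p_{ij}$ by the sign of the new block if $i\le k<j$, and leaves it unchanged otherwise. This affects two of the three factors or none, so the product is preserved.

For a quiddity cycle the $p_{ij}$ are the entries of its frieze pattern, and these are the labels of the diagonals in the model of \cite{Zab26}. The formula therefore expresses the labels of Cuntz and Holm in terms of those of Zabolotskii.
\end{remar}

\end{document}
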